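\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\er}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\err}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{Chebyshev-Nikishin polynomials and their Nikishin system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Nikishin system on $p$ intervals, and replace the coefficients in the $(p+2)$-term recurrence of its multiple
orthogonal polynomials by their periodic limits. Delvaux, L\'opez and L\'opez Lagomasino proved that the resulting
\emph{Chebyshev-Nikishin polynomials} $P_n$ are again the multiple orthogonal polynomials of a Nikishin system, with
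absolutely continuous generating measures on the same intervals. We give a short proof of this result, for all $p$.
We identify $P_n$ as the polynomial part of an explicit derivative, and the orthogonality then follows because a
derivative has no residue. The Nikishin property comes from a linear relation between three functions on a Riemann
surface. The proof needs no operator theory, block Toeplitz determinants, potential theory, or large $n$ asymptotics
of $P_n$.\smallskip

\textbf{AMS classification:} Primary 42C05; Secondary 41A21.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Nikishin systems}

Fix $p\geq 1$ and nondegenerate compact intervals $\Delta_1,\ldots,\Delta_p\subset\er$, any two consecutive ones being
disjoint. Non-consecutive intervals may overlap. We put $\Delta_0=\Delta_{p+1}=\emptyset$. The Cauchy transform of a
measure $\sigma$ is written
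\[
\widehat\sigma(z):=\int\frac{\ud\sigma(x)}{z-x}.
\]
For measures $\sigma,\tau$ on disjoint intervals, let $\langle\sigma,\tau\rangle$ be the measure
$\widehat\tau(x)\ud\sigma(x)$. Longer brackets are defined by $\langle\sigma_1\rangle:=\sigma_1$ and
$\langle\sigma_1,\ldots,\sigma_k\rangle:=\langle\sigma_1,\langle\sigma_2,\ldots,\sigma_k\rangle\rangle$. If each
$\sigma_k$ is a finite measure of fixed sign on $\Delta_k$, then
\[
\mathcal N(\sigma_1,\ldots,\sigma_p):=(\mu_1,\ldots,\mu_p),\qquad \mu_k:=\langle\sigma_1,\ldots,\sigma_k\rangle,
\]
is called a \emph{Nikishin system} \cite{Nik}. We start from such a system in which $\sigma_k$ is positive and
$\sigma_k'>0$ almost everywhere on $\Delta_k$, for every $k$.

For $n\geq 0$, the staircase multi-index $(n_1,\ldots,n_p)$ is obtained by letting $n_k$ count the integers in
$\{1,\ldots,n\}$ that are congruent to $k$ modulo $p$. Thus, for an integer $s\geq 0$,
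\begin{equation}\label{index}
s<n_k\quad\Longleftrightarrow\quad n-sp\geq k.
\end{equation}
There is exactly one monic polynomial $Q_n$ of degree $n$ with $\int x^sQ_n\ud\mu_k=0$ for $0\leq s<n_k$ and
$1\leq k\leq p$. Its zeros lie in $\Delta_1$, and
\begin{equation}\label{rec:Q}
zQ_n=Q_{n+1}+\sum_{j=n-p}^{n}a_{n,j}Q_j,\qquad n\geq p,
\end{equation}
for certain real numbers $a_{n,j}$; see \cite{AKLR,NS}.

\subsection{Chebyshev-Nikishin polynomials}

Let $\err$ be the compact Riemann surface of genus zero with sheets
$\err_i=\overline\cee\setminus(\Delta_i\cup\Delta_{i+1})$, $0\leq i\leq p$, where $\err_{i-1}$ and $\err_i$ are joined
crosswise along $\Delta_i$. We write $\infty^{(i)}$ for the point at infinity of $\err_i$, and $u_i$ for the branch on
$\err_i$ of a function $u$ on $\err$. For $1\leq k\leq p$, let $\psi^{(k)}$ be the meromorphic function on $\err$ with a
simple pole at $\infty^{(0)}$, a simple zero at $\infty^{(k)}$ and no other zeros or poles, scaled so that
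\[
F_k(z):=\psi_0^{(k)}(z)=z+O(1),\qquad z\to\infty.
\]
Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR} showed that
\begin{equation}\label{ratio}
\lim_{m\to\infty}\frac{Q_{mp+k}(z)}{Q_{mp+k-1}(z)}=F_k(z),\qquad k=1,\ldots,p,
\end{equation}
locally uniformly in $\cee\setminus\Delta_1$. As a consequence \cite{AKLR}, the recurrence coefficients have
$p$-periodic limits
\begin{equation}\label{limits}
b_{n,j}:=\lim_{m\to\infty}a_{mp+n,mp+j},\qquad n\in\zet,\quad n-p\leq j\leq n.
\end{equation}
The \emph{Chebyshev-Nikishin polynomials} are defined by $P_0=1$, $P_n=0$ for $n<0$, and
\begin{equation}\label{rec:P}
zP_n=P_{n+1}+\sum_{j=n-p}^{n}b_{n,j}P_j,\qquad n\geq 0.
\end{equation}
The facts \eqref{rec:Q}--\eqref{limits} set up the problem, here as in \cite{DLL}. Apart from them we use only textbook
complex analysis.

\subsection{The Nikishin system of the polynomials $P_n$}

There are unique probability measures $\nu_1,\ldots,\nu_p$ on $\Delta_1$ such that
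\begin{equation}\label{def:nu}
\widehat\nu_k(z)=\frac{1}{F_k(z)},\qquad z\in\cee\setminus\Delta_1.
\end{equation}
This is known, and will also come out of Section~\ref{sec:Nik}. Our purpose is to reprove the two main theorems of
Delvaux, L\'opez and L\'opez Lagomasino \cite[Theorems 1.2 and 1.3]{DLL}. The case $p=2$ is due to L\'opez Lagomasino
and Rocha \cite{LR}.

\begin{theorem}\label{thm:ortho}
For every $n\geq 0$,
\[
\int_{\Delta_1}x^sP_n(x)\ud\nu_k(x)=0,\qquad 0\leq s<n_k,\quad 1\leq k\leq p.
\]
\end{theorem}

\begin{theorem}\label{thm:Nik}
We have $(\nu_1,\ldots,\nu_p)=\mathcal N(\rho_1,\ldots,\rho_p)$, where each $\rho_k$ is an absolutely continuous measure
on $\Delta_k$ whose density is either strictly positive or strictly negative throughout the interior of $\Delta_k$.
\end{theorem}

\subsection{About the proofs: a Faber-type formula}

As in \cite{DLL}, the starting point is that $\psi^{(j)}-\psi^{(k)}$ has no pole on $\err$, so that
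\begin{equation}\label{translates}
\psi^{(j)}-\psi^{(k)}\ \text{ is constant},\qquad 1\leq j,k\leq p.
\end{equation}
We extend the sequence $(F_k)$ to all $k\in\zet$ with period $p$, and put $F:=F_1$. By \eqref{translates}, each $F_k$
equals $F$ plus a constant. Theorem~\ref{thm:ortho} will be read off from the following formula.

\begin{proposition}\label{prop:Faber}
For every $n\geq 0$,
\begin{equation}\label{Faber}
P_n(z)=F'(z)\,F_1(z)F_2(z)\cdots F_n(z)+O(z^{-2}),\qquad z\to\infty.
\end{equation}
\end{proposition}

The proof of Theorem~\ref{thm:ortho} in \cite[Sections 2--5]{DLL} goes through the ratio asymptotics of $P_n$. It
combines Hermite-Pad\'e approximation for Hessenberg operators, Widom's formula for block Toeplitz determinants, and a
comparison of the masses of equilibrium measures. Proposition~\ref{prop:Faber}, an identity for fixed $n$, replaces
all of these steps.

The idea of taking polynomial parts is classical. Faber \cite{Faber} applied it to the powers of a conformal map, and
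Walsh \cite{Walsh} to products of its translates. For Faber polynomials with finite recurrences and their vector
orthogonality, see \cite{BenR,Liesen}. Nikishin-type systems arising from recurrences with constant coefficients are
studied in \cite{AKS,BGL}. We are not aware of an earlier appearance of \eqref{Faber} for the Chebyshev-Nikishin
polynomials.

Our proof of Theorem~\ref{thm:Nik} is closer to the original one in \cite[Section 6]{DLL}, which in turn draws on
\cite{AKS}. The functions $f_{l,k}$ below are constant multiples of the Cauchy transforms that are computed there,
layer after layer, as products over the sheets $0,\ldots,l-1$. We define them directly as products over the
complementary sheets $l,\ldots,p$. Such products are familiar from ratio asymptotics, see \cite{ALR} and
\cite[Section 3]{LL}. With this choice one lemma covers all layers, and a single linear relation links each layer to
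the next. No recursion for the densities or their constants has to be solved.

\subsection{Outline of the paper}

Sections~\ref{sec:Faber} and \ref{sec:ortho} contain the proofs of Proposition~\ref{prop:Faber} and
Theorem~\ref{thm:ortho}. Section~\ref{sec:Nik}, which does not depend on them, constructs the measures $\nu_k$ and proves
Theorem~\ref{thm:Nik}. Section~\ref{sec:relations} recovers, as a by-product, the relations between the numbers
$b_{n,j}$ found in \cite{DLL}.

\section{Proof of Proposition~\ref{prop:Faber}}\label{sec:Faber}

All Laurent series are taken at infinity. We use the following observation twice:
\begin{equation}\label{noresidue}
\text{if $q$ is a polynomial, then the Laurent series of $F'\,q(F)$ has no term in $z^{-1}$.}
\end{equation}
Indeed, $F'q(F)$ is the derivative of $r(F)$, where $r$ is a polynomial with $r'=q$.

For $n\in\zet$ let $G_n:=\lim_{m\to\infty}Q_{mp+n}/Q_{mp}$. By \eqref{ratio} these limits exist in
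$\cee\setminus\Delta_1$, with $G_0=1$ and $G_n=F_nG_{n-1}$. Hence $G_n=z^n+O(z^{n-1})$ for all $n\in\zet$, and
$G_n=F_1\cdots F_n$ is a polynomial in $F$ for $n\geq 0$. Writing \eqref{rec:Q} with index $mp+n$, dividing by $Q_{mp}$
and letting $m\to\infty$ gives
\begin{equation}\label{rec:G}
zG_n=G_{n+1}+\sum_{j=n-p}^{n}b_{n,j}G_j,\qquad n\in\zet.
\end{equation}

Let $U_n$ be the polynomial part of $F'G_n$. Since $F'=1+O(z^{-2})$, we have $U_0=1$ and $U_n=0$ for $n<0$. For
$n\geq 0$, \eqref{noresidue} shows that
\[
F'G_n=U_n+O(z^{-2}),
\]
so the polynomial part of $zF'G_n$ is $zU_n$. Now multiply \eqref{rec:G} by $F'$ and take polynomial parts. We find that
the $U_n$ satisfy the recurrence \eqref{rec:P}. They have the same initial values as the $P_n$, so $U_n=P_n$.
\hfill$\square$

\section{Proof of Theorem~\ref{thm:ortho}}\label{sec:ortho}

Fix $k\in\{1,\ldots,p\}$ and let $j\geq k$. By \eqref{def:nu}, the integral $\int P_j\ud\nu_k$ is the coefficient of
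$z^{-1}$ in $P_j/F_k$. By Proposition~\ref{prop:Faber},
\[
\frac{P_j}{F_k}=F'\prod_{\substack{1\leq i\leq j\\ i\neq k}}F_i+O(z^{-3}).
\]
The product is a polynomial in $F$, so \eqref{noresidue} yields
\begin{equation}\label{meanzero}
\int P_j\ud\nu_k=0,\qquad j\geq k.
\end{equation}
Now let $0\leq s<n_k$. Applying \eqref{rec:P} $s$ times, we write $x^sP_n$ as a linear combination of polynomials $P_j$
with $j\geq n-sp$. By \eqref{index} all these indices are at least $k$, and \eqref{meanzero} gives
$\int x^sP_n\ud\nu_k=0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:Nik}}\label{sec:Nik}

We work in the closed upper half-plane $\mathbb H$. At a real point, the value of a branch means its limit from above.
It is convenient to put $\psi^{(0)}:=1$.

The functions $\overline{\psi_i^{(k)}(\bar z)}$ are the branches of a meromorphic function on $\err$ with the same
divisor and normalization as $\psi^{(k)}$, so they equal $\psi_i^{(k)}(z)$ off the real line. In view of the way the
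sheets are joined, this gives for real $x$
\begin{equation}\label{symmetry}
\psi^{(k)}_{i-1}(x)=\overline{\psi^{(k)}_{i}(x)}\quad\text{if }x\in\Delta_i,
\qquad\qquad
\psi^{(k)}_i(x)\in\er\quad\text{if }x\notin\Delta_i\cup\Delta_{i+1}.
\end{equation}
For a fixed $x$, the pairs $\{i-1,i\}$ with $x\in\Delta_i$ are disjoint, since consecutive intervals do not meet. If
$x\notin\Delta_l$, each of these pairs lies entirely inside or entirely outside $\{l,\ldots,p\}$. Therefore
\begin{equation}\label{realproduct}
\prod_{i=l}^{p}\psi_i^{(k)}(x)\in\er\setminus\{0\},\qquad x\in\er\setminus\Delta_l,\quad 0\leq k,l\leq p.
\end{equation}

For $1\leq l\leq k\leq p$, define a continuous function on $\mathbb H$ and a measure on $\Delta_l$ by
\[
f_{l,k}:=\prod_{i=l}^{p}\frac{\psi_i^{(k)}}{\psi_i^{(l-1)}},
\qquad\qquad
\ud\tau_{l,k}(x):=-\frac1\pi\Im f_{l,k}(x)\ud x.
\]
Since $\Delta_l\cap\Delta_{l+1}=\emptyset$, it follows from \eqref{realproduct} that on $\Delta_l$ the factors with
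$i>l$ have a real nonzero product (equal to $1$ if $l=p$). Thus
\begin{equation}\label{density}
\Im f_{l,k}=\Im\Bigg(\frac{\psi_l^{(k)}}{\psi_l^{(l-1)}}\Bigg)\prod_{i=l+1}^{p}\frac{\psi_i^{(k)}}{\psi_i^{(l-1)}}
\qquad\text{on }\Delta_l.
\end{equation}

\begin{lemma}\label{lemma:Cauchy}
We have $f_{l,k}=\widehat\tau_{l,k}$ on $\mathbb H\setminus\Delta_l$. In the interior of $\Delta_l$, the density of
$\tau_{l,k}$ is nonzero and has a fixed sign.
\end{lemma}

\begin{proof}
The function $u:=\psi^{(k)}/\psi^{(l-1)}$ has a simple pole at $\infty^{(l-1)}$, a simple zero at $\infty^{(k)}$, and no
other zeros or poles. The sheets $l,\ldots,p$ contain the zero but not the pole, so $f_{l,k}=u_l\cdots u_p$ tends to $0$
at infinity. By \eqref{realproduct} it is real on $\er\setminus\Delta_l$. It therefore extends by reflection to a bounded
holomorphic function in $\overline\cee\setminus\Delta_l$, with boundary values $f_{l,k}(x)$ and $\overline{f_{l,k}(x)}$ on
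the upper and lower sides of $\Delta_l$. Cauchy's formula, with the contour collapsed onto $\Delta_l$, gives
\[
f_{l,k}(z)=\frac{1}{2\pi\mathrm{i}}\int_{\Delta_l}\frac{\overline{f_{l,k}(x)}-f_{l,k}(x)}{z-x}\ud x=\widehat\tau_{l,k}(z).
\]

Having a single simple pole, $u$ is injective on $\err$. For $x$ interior to $\Delta_l$, the numbers $u_l(x)$ and
$\overline{u_l(x)}=u_{l-1}(x)$ are the values of $u$ at two different points of $\err$, so $\Im u_l(x)\neq 0$. By
\eqref{density} the density does not vanish at $x$, and by continuity its sign is fixed.
\end{proof}

Now let $l<k$. The constants in \eqref{translates} are real by \eqref{symmetry}, so $\psi^{(0)},\ldots,\psi^{(p)}$ all
lie in the two-dimensional real vector space spanned by $1$ and $\psi^{(1)}$. No two of them are proportional, since
their divisors differ. Hence
\[
\psi^{(k)}=\alpha\,\psi^{(l-1)}+\beta\,\psi^{(l)}
\]
for some real $\alpha$ and $\beta\neq0$ depending on $l$ and $k$. Insert this in the first factor of \eqref{density}.
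The constant $\alpha$ drops out of the imaginary part, and on $\Delta_l$ we get
\[
\Im f_{l,k}
=\beta\,\Im\Bigg(\frac{\psi_l^{(l)}}{\psi_l^{(l-1)}}\Bigg)
\prod_{i=l+1}^{p}\frac{\psi_i^{(l)}}{\psi_i^{(l-1)}}\prod_{i=l+1}^{p}\frac{\psi_i^{(k)}}{\psi_i^{(l)}}
=\beta\,(\Im f_{l,l})\,f_{l+1,k}.
\]
By Lemma~\ref{lemma:Cauchy} we have $f_{l+1,k}=\widehat\tau_{l+1,k}$ on $\Delta_l$, so this says that
\begin{equation}\label{step}
\tau_{l,k}=\beta\,\langle\tau_{l,l},\tau_{l+1,k}\rangle.
\end{equation}

Finally, $F_kf_{1,k}=\psi_0^{(k)}\cdots\psi_p^{(k)}$ is the product of all the branches of $\psi^{(k)}$. It is thus a
rational function of $z$ without zeros or poles in $\cee$, that is, a nonzero constant. The constant is real by
\eqref{realproduct} with $l=0$. By Lemma~\ref{lemma:Cauchy}, equation \eqref{def:nu} therefore holds with $\nu_k$ a
nonzero real multiple of $\tau_{1,k}$. This measure has a fixed sign and total mass $\lim_{z\to\infty}z/F_k(z)=1$, so it
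is a probability measure. It is unique because a measure on $\Delta_1$ is determined by its Cauchy transform.

Using \eqref{step} for $l=1,\ldots,k-1$, we arrive at
\[
\nu_k=c_k\,\langle\tau_{1,1},\tau_{2,2},\ldots,\tau_{k,k}\rangle,\qquad c_k\in\er\setminus\{0\},\quad k=1,\ldots,p.
\]
Put $c_0:=1$ and $\rho_k:=(c_k/c_{k-1})\,\tau_{k,k}$. The bracket is linear in each entry, so
$\nu_k=\langle\rho_1,\ldots,\rho_k\rangle$ for every $k$. The measures $\rho_k$ are absolutely continuous by definition,
and Lemma~\ref{lemma:Cauchy} gives the assertion about their densities. \hfill$\square$

\section{Relations between the recurrence coefficients}\label{sec:relations}

The functions $G_n$ also give a quick proof of \cite[Theorem 1.1]{DLL}, which can be stated as
\begin{equation}\label{relations}
b_{n+1,j}=b_{n,j-1}+(b_{j,j}-b_{n,n})\,b_{n,j},\qquad n\in\zet,\quad n-p<j\leq n.
\end{equation}
The case $j=n$ says that $b_{n,n-1}$ is independent of $n$.

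Dividing \eqref{rec:G} by $G_n$ shows that $F_{n+1}=z-b_{n,n}+O(1/z)$. By \eqref{translates} we then have
$F_{n+1}=F_{j+1}+b_{j,j}-b_{n,n}$ for all $j\in\zet$, and so
\[
F_{n+1}G_j=G_{j+1}+(b_{j,j}-b_{n,n})\,G_j.
\]
Multiplying \eqref{rec:G} by $F_{n+1}$ and using this identity, we obtain an expansion of $zG_{n+1}$ in the functions
$G_j$. Another one is \eqref{rec:G} with $n+1$ in place of $n$. The $G_j$ have different orders at infinity and are
therefore linearly independent. Equating the coefficients of $G_j$ in the two expansions proves \eqref{relations}.

\end{document}
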